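\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,palatino,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\inn}{\mathrm{in}}

\begin{document}

\title{Entanglement and freedom in quantum kinematics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smolin characterized quantum kinematics by five postulates: local tomography, equivalence of subspaces, symmetry, the availability of all measurements on a bit, and maximal freedom. We show that the last two can be replaced by the requirement that some system have infinitely many pure states. In particular, the simplicity axiom can be deleted from Hardy's axioms with nothing put in its place.

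This follows from a classification that uses no postulate about subspaces. In any finite-dimensional theory with local tomography and continuous reversibility, every system is a separable product of complex quantum systems and an inert factor. All entanglement is ordinary quantum entanglement between the quantum factors. A result of this kind was known when the state spaces are Euclidean balls, and here nothing is assumed about their shape. We work in the usual operational framework, in which any finite number of systems can be composed.
\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

A probabilistic theory can leave its systems more or less room to respond to experiment. One measure of this room is the number $K$ of parameters needed to specify a state, compared with the number $N$ of states that a single measurement can tell apart. Smolin proposed that quantum theory is the theory in which $K$ is as large as it can be \cite{Smolin}.

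But as large as it can be among which theories?

In his argument there are only two competitors. He adopts four postulates of Masanes and M\"uller \cite{MM}, which leave classical and quantum theory, and maximal freedom then chooses the second. One of the four says that every mathematically possible measurement on a bit can be performed. It is this postulate that makes the state space of a bit a ball, and the rest of their derivation is built on that ball.

Without it there might be theories freer than quantum theory. Hardy found that his axioms allow $K+1=N^r$, used a simplicity axiom to select $r=2$, and asked whether higher values of $r$ are consistent \cite{Hardy,Hardy13}. Later reconstructions avoid the simplicity axiom by assuming something else, such as the postulate just mentioned or the decomposition of every state of a bit into distinguishable states \cite{MM,DB}. We show that no substitute is needed. Informally, quantum theory follows from these four statements.

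\begin{enumerate}
\item Joint statistics of local measurements fix the state of a composite.
\item A system with one outcome of a complete measurement excluded behaves like a system with one outcome fewer.
\item Reversible transformations connect any two pure states.
\item[F.] Some system has infinitely many pure states.
\end{enumerate}

Why should so weak a form of freedom be enough?

The reason is that the first and third statements almost determine the form of entanglement by themselves. This has long been suspected. A conjecture attributed to Short holds that they allow only theories embeddable in quantum theory \cite{Short,KM}. The reversible creation of entanglement is the subject of a listed open problem \cite{OQP}, and M\"uller and Masanes asked what remains when the subspace postulate is dropped \cite{MM2}. For continuous transformations, de la Torre, Masanes, Short and M\"uller showed that interacting qubits must obey quantum theory \cite{dlT}. Masanes, M\"uller, P\'erez-Garc\'ia and Augusiak showed that balls of other dimensions cannot be entangled in pairs \cite{MMPA}, and Krumm and M\"uller extended this to many balls with full rotational symmetry \cite{Krumm}.

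We treat arbitrary state spaces. Every system splits into quantum factors and a remainder, and the remainder can never be entangled with anything. This proves, for continuous reversibility, that all entanglement is quantum.

Other results that allow arbitrary state spaces add a strong further principle. Barnum, Ududec and van de Wetering assume that the cone of states is homogeneous \cite{BUW}. Nakahira has recently derived quantum theory from local tomography and purification \cite{Nakahira}, and Ono and Umekawa have derived it, with superselection rules, from local tomography and retrodiction \cite{OU}. Both of these proofs pass through homogeneity. We assume none of these principles, and our classification includes theories whose cones are not homogeneous.

Section 2 makes the postulates and results precise. Sections 3 and 4 contain the proofs.

\section{Fewer postulates for quantum theory}

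\subsection{Definitions}

We use the standard operational framework \cite{Hardy,MM,CDP}. Here is everything we need from it.

\begin{itemize}
\item {\bf States.} A system $A$ has a finite-dimensional real vector space $V_A$ and a normalization functional $u_A$. Its states form a compact convex set $S_A$, which lies in the hyperplane $u_A=1$ and spans $V_A$. We write $C_A=\R_{\geq0}S_A$ for the cone of states, $X_A$ for the set of pure states, and $K_A=\dim V_A-1$.

\item {\bf Measurements.} A measurement is a list of linear functionals, called effects, which are nonnegative on $S_A$ and sum to $u_A$. The theory may allow only some such lists. The allowed effects span $V_A^*$, and the allowed measurements with a given number of outcomes form a closed set. One may choose a measurement at random and process its outcome classically.

\item {\bf Capacity.} $N_A$ is the largest number of states that an allowed measurement distinguishes with certainty. An $N_A$-outcome measurement that does so is called complete.

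\item {\bf Transformations.} The allowed reversible transformations form a compact group $G_A$ of linear maps preserving $S_A$. Its identity component is $G_A^\circ$.

\item {\bf Composition.} Any finite collection of systems, including copies of one system, is a system, whatever the order and grouping of its parts. The parts can be prepared independently, and allowed operations can be applied to any part. Conditioning on an outcome obtained on one part leaves the others in a state. A procedure made of preparing ancillas, applying allowed transformations, and measuring or discarding parts is allowed.
\end{itemize}

\subsection{Kinematical postulates}

The first three postulates are those of \cite{MM}, numbered as in \cite{Smolin}.

\begin{itemize}
\item {\bf Postulate 1: Local tomography.} $V_{AB}=V_A\otimes V_B$, and independent preparations and operations are represented by tensor products.

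\item {\bf Postulate 2: Equivalence of subspaces.} There are systems of every capacity, and those of equal capacity are equivalent. If $E_1,\dots,E_N$ is a complete measurement and $N\geq2$, the states with $E_N=0$, together with the restrictions of the allowed measurements, are equivalent to a system of capacity $N-1$.

\item {\bf Postulate 3: Symmetry.} $G_A$ is transitive on $X_A$.
\end{itemize}

Equivalence means an affine bijection of states under which the allowed measurements correspond. In \cite{MM} the transformations must correspond too, but we shall not need this. We say that Postulate 3 holds \emph{continuously} if $G_A^\circ$ is transitive on $X_A$ for every $A$.

Smolin's Postulate 4 allows every effect on a system of capacity two, and his Postulate 5 makes $K$ maximal given $N$. We replace both by

\begin{itemize}
\item {\bf Postulate F: Freedom.} For some system $A$, the set $X_A$ is infinite.
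\end{itemize}

By Postulate 3, $X_A$ is a compact manifold with finitely many components, each an orbit of $G_A^\circ$. Its dimension $d(A)$ counts the parameters needed to specify a pure state. Postulate F says that this number is not always zero.

\subsection{What the postulates imply}

Assume Postulates 1 and 3. If a state $\omega$ of $AB$ has a pure marginal $x$ on $A$, then it is a product. Indeed, for each allowed effect $f$ of $B$, the vectors $(1\otimes f)\omega$ and $(1\otimes(u_B-f))\omega$ lie in $C_A$ and sum to $x$. So $(1\otimes f)\omega\in\R x$, and such $f$ span $V_B^*$. It follows that products of pure states are pure.

Choose a component $Y_A$ of $X_A$ and let $W_A$ be its linear span. For a composite, let $Y_{AB}$ be the component containing the products of points of $Y_A$ and $Y_B$. When Postulate 3 holds continuously, $Y_A=X_A$ and $W_A=V_A$, so the next theorem describes the whole state space. We write $H_n$ for the real space of Hermitian $n\times n$ complex matrices.

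\begin{theorem}\label{thm1}
Assume Postulates 1 and 3.

(a) There is a factorization
\[
W_A=H_{n_1}\otimes\cdots\otimes H_{n_s}\otimes W_A^{\inn},\qquad
u_A=\tr\otimes\cdots\otimes\tr\otimes u_A^{\inn},
\]
with $s\geq0$ and all $n_\alpha\geq2$. In it, $Y_A$ consists of all products $P_1\otimes\cdots\otimes P_s\otimes z$, where the $P_\alpha$ are rank-one projectors and $z$ ranges over a set $Y_A^{\inn}$ on which $u_A^{\inn}=1$. We call the $H_{n_\alpha}$ the quantum factors and $W_A^{\inn}$ the inert factor.

(b) For every $B$ we have $W_{AB}=W_A\otimes W_B$, and some of the quantum factors of $A$ are paired one-to-one with quantum factors of $B$. After transposing factors of $B$ if necessary, $Y_{AB}$ consists of all tensor products of
\begin{itemize}
\item a rank-one projector in $H_n\otimes H_m=H_{nm}$ for each pair,
\item a rank-one projector for each unpaired quantum factor,
\item a point of $Y_A^{\inn}$ and a point of $Y_B^{\inn}$.
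\end{itemize}

(c) For each quantum factor, and each positive operator valued measure (POVM) on it, some allowed measurement of $A$ reproduces the Born probabilities on all of $Y_A$.
\end{theorem}

Call a system \emph{elementary} if its state space is not the convex hull of the product states of two factors, each with more than one state. Every ball is elementary. An elementary system that has a quantum factor has nothing else, so we obtain

\begin{corollary}\label{cor1}
Suppose that Postulate 1 holds and Postulate 3 holds continuously. If an elementary system can be entangled with any system at all, then its states are the $N\times N$ complex density matrices and all POVMs are allowed. Two elementary systems either have no entangled states or compose as in quantum theory.
\end{corollary}

Postulate 2 removes the inert factor and the need for continuity.

\begin{theorem}\label{thm2}
Postulates 1, 2, 3 and F imply quantum theory. That is, the states of a system of capacity $N$ are the $N\times N$ complex density matrices, its measurements are all POVMs, its reversible transformations are all unitary conjugations, and composition is the tensor product of Hilbert spaces.
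\end{theorem}

So Postulates 1 to 3 leave only two possibilities for the number of parameters of a pure state, $0$ and $2N-2$. Requiring this number to be maximal selects quantum theory.

\begin{corollary}\label{cor2}
(a) Postulates 1 and 2, with Postulate 3 holding continuously, imply quantum theory. In particular they admit no theory with $K+1=N^r$ and $r>2$.

(b) Given Postulates 1 to 3, Smolin's Postulates 4 and 5 imply Postulate F. His characterization is therefore a consequence of Theorem \ref{thm2}.
\end{corollary}

Part (a) answers Hardy's question within the framework of Section 2.1. It also shows that the fourth postulate in the continuous axiomatization of \cite{MM2} is redundant in that framework.

\section{How entanglement builds up}

In this section we prove Theorem \ref{thm1}. The idea is to enlarge the group of reversible transformations so that it includes invertible filters, which need not preserve normalization. The Lie algebra of a composite is then trapped between two algebras built from its parts, and there is very little room between them.

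\subsection{The algebra of filters}

Let $\fc_A$ be the set of $D\in\End(V_A)$ such that $e^{tD}\otimes1$ preserves $C_{AR}$ for all real $t$ and every system $R$, including the case where $R$ is absent. The automorphisms of a closed cone form a closed matrix group, so $\fc_A$ is a Lie algebra. It contains the identity operator and the Lie algebra of $G_A$. In quantum theory it consists of the maps $\rho\mapsto a\rho+\rho a^\dagger$.

For $D\in\End(V_A\otimes V_B)$, $y\in V_B$ and $f\in V_B^*$, define the \emph{slice} $D_{f,y}\in\End(V_A)$ by $D_{f,y}x=(1\otimes f)D(x\otimes y)$.

\begin{lemma}\label{lem1}
$\fc_A\otimes1+1\otimes\fc_B\ \subseteq\ \fc_{AB}\ \subseteq\ \fc_A\otimes\fc_B$.
\end{lemma}

The second inclusion develops the first-order positivity constraints of \cite{dlT,MMPA}. Its proof is a Zeno limit. Two-sided positive perturbations of the identity are also turned into cone automorphisms in \cite{Nakahira}.

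\begin{proof}
The first inclusion follows by regarding $BR$, or $AR$, as the spectator.

For the second, let $D\in\fc_{AB}$, let $y$ be an interior state of $B$, and let $f\neq0$ be an allowed effect of $B$. Then $f(y)>0$. Put
\[
\Phi_t=\frac{(e^{tD})_{f,y}}{f(y)}=1+t\,\frac{D_{f,y}}{f(y)}+O(t^2).
\]
The map $\Phi_t\otimes1_R$ adjoins $y$, applies $e^{tD}\otimes1_R$, and conditions on $f$. So it maps $C_{AR}$ into itself for every real $t$. The cone is closed, so the same is true of
\[
\lim_{k\to\infty}(\Phi_{t/k})^k\otimes1_R=e^{tD_{f,y}/f(y)}\otimes1_R .
\]
As $t$ may have either sign, $D_{f,y}\in\fc_A$. These $y$ span $V_B$ and these $f$ span $V_B^*$, so $D\in\fc_A\otimes\End(V_B)$. In the same way $D\in\End(V_A)\otimes\fc_B$. The intersection of the two spaces is $\fc_A\otimes\fc_B$.
\end{proof}

The connected group generated by $\fc_A$ permutes the extreme rays of $C_A$. It therefore preserves $\R_{>0}Y_A$ and $W_A$. Let $L_A$ and $\fl_A$ be the restrictions of this group and of $\fc_A$ to $W_A$. The group $L_A$ is transitive on $\R_{>0}Y_A$, since it contains the dilations and the action of $G_A^\circ$.

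By Lemma \ref{lem1}, $W_A\otimes W_B$ is invariant under $\fc_{AB}$. It contains a point of $Y_{AB}$, and hence all of $Y_{AB}$. It is also spanned by points of $Y_{AB}$. Thus $W_{AB}=W_A\otimes W_B$, and
\begin{equation}\label{sandwich}
\fl_A\otimes1+1\otimes\fl_B\ \subseteq\ \fl_{AB}\ \subseteq\ \fl_A\otimes\fl_B .
\end{equation}

Let $C_A^Y$ be the convex cone generated by $Y_A$. It is closed and $L_A$-invariant, and $u_A$ is positive on its nonzero elements. The $G_A^\circ$-average of any $w\in C_A^Y$ is $u_A(w)\mu$, where $\mu$ is the average of $Y_A$. A nonzero functional on $W_A$ that is nonnegative on $Y_A$ is positive at $\mu$, so $\mu$ is interior to $C_A^Y$ in $W_A$. Note also that a $G_A^\circ$-invariant functional on $W_A$ is constant on $Y_A$, and so is a multiple of $u_A$.

The next argument is of a kind familiar from the theory of invariant cones \cite{Vinberg}.

\begin{lemma}\label{lem2}
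$\fl_A$ is the direct sum of its centre $\fz_A$ and a semisimple ideal.
\end{lemma}

\begin{proof}
Let $\mathfrak r$ be the radical of $\fl_A$ and put $\fn=[\fl_A,\mathfrak r]$. By the Levi decomposition it suffices to show that $\fn=0$. For any Lie algebra of matrices, this ideal consists of nilpotent matrices \cite[Ch.~I, \S5.3]{Bourbaki}. By Engel's theorem there is a chain $0=\fn_0\subset\fn_1\subset\cdots\subset\fn$, each term an ideal of codimension one in the next.

Suppose that $0\neq w\in C_A^Y$ is killed by $\fn_j$, and take $\nu\in\fn_{j+1}\setminus\fn_j$. The leading coefficient of the polynomial $e^{t\nu}w$ is nonzero and lies in the closed cone $C_A^Y$. It is killed by $\nu$. It is also killed by $\fn_j$, because $\nu$ preserves the common kernel of $\fn_j$. By induction, $\fn$ kills a nonzero vector of $C_A^Y$.

Since $\fn$ is an ideal, its common kernel is invariant under $G_A^\circ$. Averaging shows that this kernel contains $\mu$. For $\nu\in\fn$, the maps $e^{t\nu}$ therefore preserve $\{w:\mu\pm w\in C_A^Y\}$, which is a bounded neighbourhood of zero. A bounded polynomial is constant, so $\nu=0$.
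\end{proof}

\begin{lemma}\label{lem3}
$\fl_{AB}\cap(\fl_A\otimes\fz_B)=\fl_A\otimes1+1\otimes\fz_B$, and likewise with $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
The right side is contained in the left by (\ref{sandwich}). Let $D$ belong to the left side. For $\zeta\in\fz_B$ the functional $u_B\circ\zeta$ is $G_B^\circ$-invariant, hence a multiple of $u_B$. So $(1\otimes u_B)D=D_A\otimes u_B$ for some $D_A\in\fl_A$.

Put $D'=D-D_A\otimes1\in\fl_{AB}$. Then $(1\otimes u_B)D'=0$, so $e^{tD'}$ preserves marginals on $A$. For $x\in Y_A$ and $y\in Y_B$, the state $e^{tD'}(x\otimes y)$ has the pure marginal $x$ and is therefore a product. Differentiating gives $D'(x\otimes y)\in x\otimes W_B$.

Thus every $x\in Y_A$ is an eigenvector of every slice of $D'$. The eigenvalue depends continuously on $x$ and takes finitely many values. As $Y_A$ is connected and spans $W_A$, every slice is a scalar. Hence $D'\in1\otimes\End(W_B)$. Since also $D'\in\fl_A\otimes\fz_B$, we have $D'\in1\otimes\fz_B$.
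\end{proof}

\subsection{Pairing}

Complexify, and decompose into centres and simple ideals:
\[
\fl_A^\C=\fz_A^\C\oplus\bigoplus_i\fs_i,\qquad
\fl_B^\C=\fz_B^\C\oplus\bigoplus_j\ft_j .
\]
The $\fs_i\otimes1$ and $1\otimes\ft_j$ act on $\fl_A^\C\otimes\fl_B^\C$ by commutators. The isotypic components of this action are $\fz_A^\C\otimes\fz_B^\C$, $\fs_i\otimes\fz_B^\C$, $\fz_A^\C\otimes\ft_j$ and $\fs_i\otimes\ft_j$, and those of the last kind are irreducible. By (\ref{sandwich}), $\fl_{AB}^\C$ is a submodule, so it is the sum of its intersections with these components. Lemma \ref{lem3} shows that the first three kinds contribute only local terms. Hence
\begin{equation}\label{pairs}
\fl_{AB}^\C=(\fl_A^\C\otimes1+1\otimes\fl_B^\C)\ \oplus\bigoplus_{(i,j)\in\mathcal M}\fs_i\otimes\ft_j
\end{equation}
for some set $\mathcal M$ of pairs. Complex conjugation permutes the simple ideals and preserves $\mathcal M$.

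The next lemma shows that a paired Lie algebra must come from an associative one. That composition can have this effect was seen, under different axioms, by Grgin and Petersen and by Kapustin \cite{GP,Kapustin}.

\begin{lemma}\label{lem4}
Let $(i,j)\in\mathcal M$. Then

(i) $\mathcal A_i=\C1\oplus\fs_i$ is an associative algebra isomorphic to $M_n(\C)$, with $n\geq2$;

(ii) no $(i',j)$ with $i'\neq i$ lies in $\mathcal M$;

(iii) $\fs_i$ is different from its complex conjugate $\bar\fs_i$.

The same holds with $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
Let $(i',j)\in\mathcal M$, where $i'$ may equal $i$. Let $a\in\fs_i$ and $a'\in\fs_{i'}$ commute, and choose $b,b'\in\ft_j$ with $[b,b']\neq0$. Then
\[
[a\otimes b,\ a'\otimes b']=aa'\otimes[b,b']
\]
lies in $\fl_{AB}^\C$. Comparison with (\ref{pairs}) gives
\begin{equation}\label{product}
aa'\ \in\ \C1\oplus\bigoplus_{k:\,(k,j)\in\mathcal M}\fs_k .
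\end{equation}

(i) Take $a'=a$. The operator $a^2$ commutes with every $\fs_k$ for $k\neq i$, so its components in these ideals vanish and $a^2\in\mathcal A_i$. By polarization $\mathcal A_i$ contains the anticommutators of its elements. It also contains their commutators, so it is an associative algebra. By Weyl's theorem it acts completely reducibly, so it is a sum of matrix algebras. Its centre is $\C1$, so there is only one summand.

(ii) Suppose $i'\neq i$. Choose $a,c\in\fs_i$ and $a',c'\in\fs_{i'}$ with $[c,a]\neq0$ and $[c',a']\neq0$. The operation $[c,[c',\cdot\,]]$ kills the right side of (\ref{product}), and it sends $aa'$ to $[c,a][c',a']$. But two commuting full matrix algebras with a common unit generate their tensor product, so this product is nonzero. This is a contradiction.

(iii) Suppose $\bar\fs_i=\fs_i$. The real elements of $\mathcal A_i$ then form an algebra $M_n(\R)$ or $M_{n/2}(\mathbb H)$, which is contained in $\fl_A$ and contains the identity. So $W_A$ is a sum of copies of $\R^n$ or of $\mathbb H^{n/2}$. Correspondingly $L_A$ contains a compact group $SO(n)$ or $Sp(n/2)$ that fixes no nonzero vector. But the average of $\mu$ over this group is a fixed vector on which $u_A$ is positive. This is again a contradiction.
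\end{proof}

Part (iii) is where the complex numbers come from.

\subsection{The states}

We can now prove parts (a) and (b) of Theorem \ref{thm1}.

Call $\fs_i$ \emph{active} if it is paired for some choice of $B$ and $Y_B$. By Lemma \ref{lem4} the active ideals come in conjugate couples $\fs_i\neq\bar\fs_i$. Choose one ideal from each couple, and an isomorphism $\iota:M_n(\C)\to\mathcal A_i$. The group $G_A^\circ$ acts on $\mathcal A_i$ by conjugation, as a compact subgroup of $PGL(n,\C)$. We choose $\iota$ so that this subgroup lies in $PU(n)$.

The assignment
\[
\iota(a)\,\overline{\iota(b)}\ \longmapsto\ (\rho\mapsto a\rho b^\dagger)
\]
identifies the real elements of $\mathcal A_i\bar{\mathcal A}_i\cong\mathcal A_i\otimes\bar{\mathcal A}_i$ with the full real matrix algebra $\End(H_n)$. The algebras coming from different couples commute and share the identity. Hence
\[
W_A=H_{n_1}\otimes\cdots\otimes H_{n_s}\otimes W_A^{\inn},
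\]
with one factor for each couple. The real elements of $\fs_i\oplus\bar\fs_i$ act on the corresponding factor as $\rho\mapsto a\rho+\rho a^\dagger$, with $a\in\mathfrak{sl}(n,\C)$. Choosing the other ideal of the couple amounts to transposing that factor.

The centre and the inactive ideals commute with all these matrix algebras, so they act on $W_A^{\inn}$ alone. Let $L_A^{\inn}$ be the group they generate. Then $L_A$ consists of the maps
\begin{equation}\label{group}
(a_1\cdot a_1^\dagger)\otimes\cdots\otimes(a_s\cdot a_s^\dagger)\otimes h,
\qquad a_\alpha\in SL(n_\alpha,\C),\quad h\in L_A^{\inn},
\end{equation}
where $a\cdot a^\dagger$ denotes $\rho\mapsto a\rho a^\dagger$. For elements of $G_A^\circ$ the $a_\alpha$ are unitary.

Take any $x\in Y_A$. Rank-one projectors span $H_n$, so there are such projectors $P_\alpha$ for which
\[
x'=\big((P_1\cdot P_1)\otimes\cdots\otimes(P_s\cdot P_s)\otimes1\big)\,x\neq0 .
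\]
Each $P_\alpha$ is a limit of positive multiples of elements of $SL(n_\alpha,\C)$, and $\R_{\geq0}Y_A$ is closed. So $x'\in\R_{>0}Y_A$, and it has the form $P_1\otimes\cdots\otimes P_s\otimes z$. Its orbit under (\ref{group}) is all of $\R_{>0}Y_A$. This orbit consists of all products of rank-one projectors with points of $L_A^{\inn}z$.

For the normalization, define $u_A^{\inn}(w)=u_A(\frac{1}{n_1}1\otimes\cdots\otimes\frac1{n_s}1\otimes w)$. By (\ref{group}), the functional $\tr\otimes\cdots\otimes\tr\otimes u_A^{\inn}$ is $G_A^\circ$-invariant, so it is a multiple of $u_A$. The two agree on $1\otimes\cdots\otimes1\otimes z$, a nonzero element of the cone, so they are equal. Let $Y_A^{\inn}$ be the part of $L_A^{\inn}z$ on which $u_A^{\inn}=1$. This proves (a).

By Lemma \ref{lem4}, $\mathcal M$ pairs quantum factors of $A$ one-to-one with quantum factors of $B$. After a transposition if necessary, paired ideals $\fs$ and $\ft$ both act by left multiplication. Then
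\[
\fs\otimes1\ \oplus\ 1\otimes\ft\ \oplus\ \fs\otimes\ft=\mathfrak{sl}(nm,\C)
\]
acts by left multiplication on the complexification of $H_{nm}$, and its conjugate acts on the right. We say that the two factors \emph{merge}. By (\ref{pairs}), $L_{AB}$ is the product of a group $SL(nm,\C)$ for each pair, a group $SL(n,\C)$ for each unpaired quantum factor, and $L_A^{\inn}\otimes L_B^{\inn}$. Taking the orbit of a product state and normalizing proves (b).

The rank-one projectors in $H_n$ form a manifold of dimension $2(n-1)$. So (b) gives
\begin{equation}\label{dim}
d(AB)=d(A)+d(B)+2\sum_{\text{pairs}}(n-1)(m-1).
\end{equation}

\subsection{The measurements}

It remains to prove (c). We copy the outcome of the desired measurement onto many ancillas and read them with whatever noisy measurements the theory provides.

First, suppose that an ideal $\fs$ of $A$ is paired with an ideal $\ft_l$ of $B_l$ for each $l=1,\dots,k$. Then all $k+1$ factors merge in $AB_1\cdots B_k$. To see this, suppose that $\fs,\ft_1,\dots,\ft_{l-1}$ have merged into a simple ideal $\fs'$. By the first inclusion of (\ref{sandwich}), the complexified algebra of $AB_1\cdots B_l$ contains $\fs\otimes\ft_l$. This is a nonzero subspace of $\fs'\otimes\ft_l$, so $\fs'$ is paired with $\ft_l$.

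Now let $H_n$ be a quantum factor of $A$, paired with a factor $H_m$ of $B$. In the composite $AB^k$ of $A$ with $k$ copies of $B$ there is a merged factor $H_{nm^k}$.

\begin{lemma}\label{lem5}
For odd $k$, every unitary conjugation of $H_{nm^k}$, tensored with some map of the remaining factors, is the action of an element of $G_{AB^k}^\circ$.
\end{lemma}

\begin{proof}
Elements of $G_{AB^k}^\circ$ act in the form $(a\cdot a^\dagger)\otimes h$ with $\det a=1$. They preserve the normalization, so $a$ is unitary. The identity component $\Gamma$ of the group of these $a$ is a closed subgroup of $SU(nm^k)$, and it is transitive on rays. Define $\Gamma_A$ and $\Gamma_B$ in the same way for the single factors. Then $\Gamma$ contains $\Gamma_A\otimes\Gamma_B^{\otimes k}$.

We use the following consequence of the classification of groups transitive on spheres \cite{MS,Borel}, which is tabulated in \cite{MMPA}. A closed connected subgroup of $SU(r)$ that is transitive on rays is either $SU(r)$ or conjugate to $Sp(r/2)$.

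Suppose that $\Gamma$ is symplectic. Then the irreducible representation $\C^n\otimes(\C^m)^{\otimes k}$ of $\Gamma_A\times\Gamma_B^k$ preserves an antisymmetric form. Each of its factors is therefore self-dual, and so symplectic by the same classification. By Schur's lemma the invariant form is a product of $k+1$ antisymmetric forms. For odd $k$ this is symmetric, a contradiction. Hence $\Gamma=SU(nm^k)$.
\end{proof}

Let $Q_1,\dots,Q_p$ be a POVM on $\C^n$, and let $k\geq p$ be odd. Let $w_j\in\{0,1\}^k$ be a word with $\lfloor jk/p\rfloor$ ones, so that these words are distinct. Prepare each copy of $B$ in a state of $Y_B$ whose factor in $H_m$ is $|0\rangle\langle0|$. By Lemma \ref{lem5} there is an allowed transformation that acts on the merged factor by
\[
\psi\otimes|0\cdots0\rangle\ \longmapsto\ \sum_j\sqrt{Q_j}\,\psi\otimes|w_j\rangle .
\]

Let $\varphi$ be a functional on $V_B$ that acts on $W_B$ as $\rho\mapsto\langle1|\rho|1\rangle$ on the factor $H_m$ and as the normalization on the other factors. Allowed effects span $V_B^*$. So, by choosing at random among finitely many measurements, we get one allowed measurement $(e_b)$ and numbers $v_b$ with $\sum_bv_be_b=\varphi$. Perform it on each copy of $B$. Call the resulting numbers $v^{(1)},\dots,v^{(k)}$ and their mean $\bar v$.

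Let the input be any state of $Y_A$, with factor $|\psi\rangle\langle\psi|$ in $H_n$, and put $\pi_j=\langle\psi|Q_j|\psi\rangle$. For distinct copies $l_1,\dots,l_r$,
\[
\mathbb E\big[v^{(l_1)}\cdots v^{(l_r)}\big]=\sum_j\pi_j\,(w_j)_{l_1}\cdots(w_j)_{l_r}.
\]
The $v_b$ are bounded, and a fraction $O(1/k)$ of all $r$-tuples contain a repetition. So $\mathbb E[\bar v^{\,r}]\to\sum_j\pi_j(j/p)^r$ for every $r$ as $k\to\infty$. As $\bar v$ is bounded, it converges in distribution to a variable equal to $j/p$ with probability $\pi_j$.

Rounding $p\bar v$ to the nearest of $1,\dots,p$ defines an allowed $p$-outcome measurement of $A$. These measurements form a compact set, so a subsequence converges to an allowed measurement. Its probabilities on $Y_A$ are the $\pi_j$. This completes the proof of Theorem \ref{thm1}. \qed

\section{How freedom selects quantum theory}

We now prove Theorem \ref{thm2}. By Postulate 2 we may write $V_N$, $X_N$ and $d(N)$ for a system of capacity $N$. For a complete measurement, the pure states with $E_j=0$ form a copy of $X_{N-1}$. The remaining effects restrict to a complete measurement on this face. By iteration, the states with $E_1=1$ form a copy of the state space of capacity one. We do not assume that this is a single point.

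\paragraph{Step 1: the dimension grows at least linearly.}
Clearly $d(N-1)\leq d(N)$. Suppose that they are equal. Then each set $\{E_j=0\}$ of pure states is a compact submanifold of $X_N$ of full dimension, and so is a union of components. The same holds for the intersection of these sets over $j\geq2$, which is a copy of $X_1$. So equality forces $d(N)=d(1)$.

By Postulate F some system has $d(A)>0$, and (\ref{dim}) gives $d(A^k)\geq k\,d(A)$. Thus $d(N)$ is unbounded. It eventually exceeds $d(1)$, and from then on it increases strictly. Hence, for some constant $N_0$,
\begin{equation}\label{growth}
d(N)\geq N-N_0\qquad\text{for all }N.
\end{equation}

\paragraph{Step 2: each component is quantum.}
Let $A$ have capacity $N\geq2$, and choose any component $Y_A$. Let $q=q(A)$ be the largest size $n_\alpha$ of a quantum factor, with $q=1$ if there is none. In (\ref{dim}) we have $2\sum(m-1)\leq d(B)$, so $d(AB)\leq d(A)+q\,d(B)$. By induction,
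\begin{equation}\label{upper}
d(A^k)\leq k\,q^{k-1}d(A).
\end{equation}
Product measurements show that $A^k$ has capacity at least $N^k$. Comparing (\ref{growth}) with (\ref{upper}) for large $k$ gives $q\geq N$. Theorem \ref{thm1}(c) gives $q\leq N$.

Thus $W_A=H_N\otimes Z_A$, where $Z_A$ collects the other factors, and a basis measurement on $H_N$ is realized by a complete measurement. Its first effect equals one on $P_1\otimes z$ for a set of $z$ that spans $Z_A$. Therefore $\dim Z_A\leq\kappa$, where $\kappa=\dim V_1$.

The same reasoning applies to $A^k$, and $q(A^k)\leq d(A^k)$. So, using (\ref{upper}),
\[
(N^2\dim Z_A)^k=\dim W_{A^k}\leq\kappa\,q(A^k)^2\leq\kappa\,k^2N^{2k}d(A)^2
\]
for every $k$. This forces $\dim Z_A=1$.

Every component of $X_N$ is therefore the set of rank-one projectors in a copy of $H_N$, and $d(N)=2N-2$ for $N\geq2$. For $N_A,N_B\geq2$, the relation $W_{AB}=W_A\otimes W_B$ gives $N_{AB}=N_AN_B$. Equation (\ref{dim}) then shows that the factors of $A$ and $B$ are paired, whichever components are chosen.

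\paragraph{Step 3: there is only one component.}
Let $A$ have capacity $N\geq3$, and take a complete measurement. On each component, $E_j$ is represented by a positive $N\times N$ matrix. Its zero set there is the projective space of the kernel. If nonempty, this is a component of a copy of $X_{N-1}$, and so has dimension $2N-4$. The matrix therefore has rank $1$ or $N$.

Rank $1$ occurs on some component $Y$, because $E_j$ vanishes on some pure state. Suppose that rank $N$ occurs on another component $Y'$. The product measurement on $AA$ is complete by Step 2. On the component containing the products of $Y$ and $Y'$, its effect $E_j\otimes E_j$ has rank $N$. But the previous paragraph, applied to $AA$, allows only the ranks $1$ and $N^2$.

So on every component the $E_j$ are $N$ positive matrices of rank one that sum to the identity. They are therefore orthogonal projectors, and every component contains a state with $E_1=1$. Hence the number $c(A)$ of components of $X_A$ is at most the number of components of $X_1$.

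By Theorem \ref{thm1}(b), the only product states in $Y_{AB}$ are those formed from $Y_A$ and $Y_B$. So $c(AB)\geq c(A)c(B)$. For any $A$ of capacity at least two, $c(A)^k\leq c(A^k)$ is then bounded in $k$, and $c(A)=1$.

The states of $A$ are thus the $N\times N$ density matrices, and all POVMs are allowed by Theorem \ref{thm1}(c). A system of capacity one is equivalent to a proper face of a qubit, and so has a single state.

\paragraph{Step 4: transformations and composites.}
Lemma \ref{lem5}, with $B=A$ and $k=1$, gives all unitary conjugations on $AA$. Adjoining a copy of $A$, applying $U\otimes1$ and discarding the copy gives every unitary conjugation on $A$. The only other affine symmetries of the density matrices are unitary conjugations composed with transposition \cite{Kadison}. They are not allowed, since partial transposition does not preserve the states of $AA$.

Finally, the transpositions in Theorem \ref{thm1}(b) can be removed for all systems at once. Fix a qubit $R$ and one of its two active ideals. For every $A$ of capacity at least two, let $\fs_A$ be the partner of that ideal, and choose the representation in which $\fs_A$ acts on the left. In $RAB$ the three factors merge, as in Section 3.4, so $1\otimes\fs_A\otimes\fs_B\subseteq\fl_{RAB}^\C$. The second inclusion of (\ref{sandwich}) then gives $\fs_A\otimes\fs_B\subseteq\fl_{AB}^\C$. So $AB$ is the ordinary tensor product. This proves Theorem \ref{thm2}. \qed

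\begin{proof}[Proof of Corollary \ref{cor2}]
(a) The set $X_2$ is connected and has at least two points, so Postulate F holds.

(b) Assume Postulates 1 to 4, and suppose that F fails. The states of capacity two then form a polytope. For each proper face there is an effect with maximum one that vanishes exactly on that face. By Postulate 4, this effect and its complement form a complete measurement. By Postulate 2, all proper faces then have the same dimension, so the polytope is a segment.

A composite of $k$ bits now has dimension $2^k$. Its capacity is at least $2^k$ and cannot exceed its dimension, so $\dim V_{2^k}=2^k$. Since $\dim V_N$ increases strictly with $N$, it follows that $\dim V_N=N$ for all $N$. Thus $K=N-1$. Quantum theory satisfies Postulates 1 to 4 with $K=N^2-1$, so Postulate 5 fails.
\end{proof}

\section{Discussion}

Quantum kinematics does not need a postulate about which measurements exist, or one that makes $K$ extremal. Given local tomography, symmetry and equivalence of subspaces, an infinite set of pure states in one system is enough.

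One may ask whether the remaining postulates could be reduced further. Real quantum theory satisfies all but Postulate 1, and classical theory satisfies all but Postulate F. Postulate 2 is also needed. Take balls of any dimension $D\geq2$ and compose them with separable states and measurements only. Postulate 1 holds and Postulate 3 holds continuously, but $k$ balls have $N=2^k$ and $K+1=(D+1)^k$. So without Postulate 2, $K$ can grow as an arbitrarily high power of $N$, and maximal freedom selects nothing. Corollary \ref{cor1} shows the price of this extra freedom: an elementary system with $K>N^2-1$ can never be entangled.

The form of Theorem \ref{thm1} cannot be simplified either. Take several copies of quantum theory and the theory of balls, and combine them with no entanglement between the different kinds. The result satisfies the hypotheses and has several quantum factors as well as an inert one.

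Someone might object that work has been moved into the framework. Lemma \ref{lem1} does use spectators, and Sections 3.4 and 4 use many copies of a system and the closure of the set of measurements. Composition of many systems is standard in circuit formulations \cite{CDP}, and it is implicit in the description of composites as unions in \cite{Smolin}. But \cite{MM} does not assume that composition is associative, and \cite{MMPA} needs only two systems. Our results strengthen theirs for theories in which systems can be freely composed. They say nothing about a pair of systems to which no third can be added.

One case remains open. If every system has finitely many pure states, Theorem \ref{thm1} gives no information. We have not shown that Postulates 1 to 3 alone make such a theory classical. For this reason we have replaced Smolin's fourth and fifth postulates by F, and have not shown that the fourth can be deleted with the fifth left as it stands. The discrete case of Short's conjecture is likewise not settled here.

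Finally, we have neither used nor derived the principle of precedence. That principle looks for novelty in entangled states that have never been prepared before. If local tomography and continuous reversibility apply to the systems that carry such states, then Theorem \ref{thm1} shows that their entanglement is of the ordinary quantum kind. Any novelty would have to appear in which states are produced and how they evolve.

\end{document}
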